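\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\W}{{\cal W}}
\newcommand{\K}{{\cal K}}
\newcommand{\D}{{\cal D}}
\newcommand{\R}{{\cal R}}
\newcommand{\Pb}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\begin{center}
{\Large\bf Jordan Form and Exact Relaxation Law of the Oslo Rice-pile Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We show that the evolution operator of the one-dimensional Oslo rice-pile is
similar to a deterministic map, and obtain its complete Jordan form. We prove
that the largest total variation distance from the steady state after $t$
grains have been added is exactly the steady-state probability that the pile
holds more than $t$ grains. This is used to show that a pile of $L$ sites
relaxes abruptly, near the time $\rho L^2/2$ with $1<\rho<2$, within a window
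$O(L^{3/2})$. In the steady state, the memory time equals the size of the
static mass fluctuations up to absolute constants. It is
$O(L^{3/2}\sqrt{\log L})$, where the earlier bound was $L(L+1)/2$. The
reduction to a deterministic sandpile extends to other graphs. On the
two-dimensional torus it gives the asymptotic mixing time for any bounded
distribution of thresholds.
\end{abstract}

\section{Introduction}

Sandpile models were introduced by Bak, Tang and Wiesenfeld \cite{btw} as
examples of systems that drive themselves to a critical state. How fast this
state is reached is well understood for deterministic toppling rules
\cite{hjl}. Among stochastic models, most is known about activated random
walk. Levine and Liang found an exact sampling rule for its steady state
\cite{ll}, and Bristiel and Salez determined its separation mixing time
\cite{bs}. On an interval, Hoffman, Johnson, Junge and Meisel proved that the
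total variation distance from the steady state has a cutoff, that is, an
abrupt fall from $1$ to $0$ \cite{hjjm}. Johnson, Junge and Meisel showed
that a stationary configuration is forgotten in sublinear time, and
conjectured that this time and the density fluctuations have the same exponent
\cite{jjm}.

Much less has been proved for the Oslo rice-pile \cite{oslo}. Its recurrent
configurations were counted by Chua and Christensen \cite{cc}. Dhar
\cite{dhar} showed that the model is abelian, and that its evolution operator
satisfies $\W^{n+1}=\W^n$, with $n=L(L+1)$ on all stable configurations and
$n=L(L+1)/2$ on recurrent ones. Thus all eigenvalues but one vanish, and
steady-state correlations vanish beyond the time $L(L+1)/2$. Later work has
computed the transition matrix for small piles \cite{corral}, and studied
fluctuations and correlations numerically \cite{pd,gdm,sw}. The Jordan blocks
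of a different stochastic sandpile were studied by Sadhu and Dhar \cite{sd}.
To my knowledge, the bounds of \cite{dhar} are still the best proved for the
relaxation of the Oslo pile.

As the eigenvalues are trivial, they say nothing about what happens before the
time $n$. In this paper I describe that part of the evolution. The main
results are the Jordan form, Eqs.~(\ref{jall}) and (\ref{jrec}), the exact
relaxation law, Eq.~(\ref{exact}), and a two-sided bound on the steady-state
memory in terms of static fluctuations, Eq.~(\ref{memory}). Combined with
estimates of these fluctuations, they give cutoff, Eqs.~(\ref{cutoff}) and
(\ref{cutrec}), and a correlation time much shorter than $L^2$,
Eq.~(\ref{decay}).

\section{Definition of the Model}

The pile has heights $h_1,\ldots,h_L$, with $h_{L+1}=0$, and slopes
$\sigma_i=h_i-h_{i+1}$. Each site has a threshold, equal to $2$ with
probability $p$ and to $1$ with probability $q=1-p$, where $0<p<1$. A site
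whose slope exceeds its threshold topples: it passes one grain to the right,
and draws a new independent threshold. In one time step a grain is added at
site $1$, and the pile is relaxed.

We write a stable configuration as a word $C\in\{0,1,2\}^L$ of slopes, so that
$2^L$ denotes the steepest pile and $0^L$ the empty one. As in \cite{dhar},
thresholds are not recorded. A stable site of slope $2$ is known to have
threshold $2$. At a site of slope $0$ or $1$ the threshold has not yet been
tested, and is independent of the past. This defines a Markov chain, whose
matrix $\W$ acts on probability vectors. Its unique steady state is denoted by
$\Psi$. We write
\begin{equation}
d_C(t)=\big\|\,\W^t\ket{C}-\Psi\,\big\| ,
\end{equation}
where $\|\mu-\nu\|=\max_A|\mu(A)-\nu(A)|$ is the total variation distance.

Let $M_k=h_1+\cdots+h_k$, and let $M=M_L$ be the mass of the pile. A toppling
at $k$ lowers $M_k$ by one and leaves the other partial masses $M_j$, $j\le L$,
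unchanged. An added grain raises all of them by one. We put $T_k=k(k+1)/2$.

The set $\R=\R_L$ of recurrent configurations consists of the words in which
every $0$ is followed, after a possibly empty run of $1$'s, by a $2$
\cite{cc,dhar}. Pairing each $0$ with this $2$, we see that on $\R$
\begin{equation}\label{rec}
h_i\ge L+1-i,\qquad \sum_{j\le m}j(1-\sigma_j)\le m \qquad (1\le i,m\le L).
\end{equation}
For the second inequality, note that each pair inside $[1,m]$ contributes a
negative amount, and at most one $0$ has its partner outside.

\section{The Abelian Property}

We regard units of slope as particles. Let $a_i$ be the operator that adds a
particle at $i$ and relaxes the pile. For given sequences of thresholds, the
order of additions and topplings is immaterial. Hence the $a_i$ commute, and
$\W=a_1$ \cite{dhar}.

Let $\eta$ be any vector of non-negative integer slopes. We denote by
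$\K\ket{\eta}$ the distribution obtained by relaxing $\eta$ when \emph{all}
thresholds, including the initial ones, are drawn afresh. Such states are the
``unstable $2$'s'' of Pradhan and Dhar \cite{pd}. With $e_i$ the $i$th unit
vector, the abelian property gives
\begin{equation}\label{aK}
a_i\K\ket{\eta}=\K\ket{\eta+e_i}.
\end{equation}
If $\eta_i\ge3$, then $i$ topples whatever its threshold, and the thresholds
are still fresh afterwards. So such a \emph{forced} toppling does not change
$\K\ket{\eta}$. A grain added to $2^L$ leaves the pile by forced topplings.
Therefore $\Psi=\K\ket{2^L}$, as found in \cite{dhar,pd}.

It is useful to relax all $\eta$ with the same randomness, using the interface
picture of \cite{pb,pruessner}. Consider integer functions $u$ on
$\{0,\ldots,L+1\}$ with $u(0)=0$ and $u(L+1)=u(L)$, and put
$\nabla^2u(k)=u(k-1)-2u(k)+u(k+1)$. The configuration $\eta$ corresponds to
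\begin{equation}
w_\eta(k)=M_k(2^L)-M_k(\eta),\qquad \eta_k=2+\nabla^2w_\eta(k).
\end{equation}
A toppling at $k$ raises this function by one at $k$. Take independent
thresholds $\theta(k,n)$, $n\in\mathbb{Z}$, and use $\theta(k,n)$ at site $k$
while the function there equals $n$. We call $u$ \emph{stable} if
\begin{equation}\label{stable}
2+\nabla^2u(k)\le\theta(k,u(k))\qquad(1\le k\le L).
\end{equation}

For any array of thresholds, the relaxation of $\eta$ ends at the least stable
function $u_\eta\ge w_\eta$. This is the least action principle \cite{flp}. To
prove it, take a stable $v\ge w_\eta$, for example one with $\nabla^2v$ equal
to a large negative constant. If the current function satisfies $u\le v$ and
$u(k)=v(k)$, then $\nabla^2u(k)\le\nabla^2v(k)$, and $k$ cannot topple. So $u$
never passes $v$.

Every stable function is concave with last increment zero, and is therefore
non-negative. Since $w_{2^L}=0$, the relaxation of $2^L$ ends at the least of
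\emph{all} stable functions. We call this function $u^*$, and its
configuration $\sigma^*$. The distribution of $\sigma^*$ is $\Psi$.

\section{Operator Algebra and Jordan Form}

Let $\D$ be the deterministic map that adds a grain and makes only forced
topplings. The grain stops at the first site of slope less than $2$. Thus, for
$x\in\{0,1\}$, $j\ge1$ and any word $\omega$,
\begin{equation}\label{D}
\D(x\,\omega)=(x+1)\,\omega,\qquad
\D(2^j\,x\,\omega)=2^{j-1}\,1\,(x+1)\,\omega,\qquad \D(2^L)=2^L .
\end{equation}
We restrict $\K$ to stable words, and view $\K$ and $\D$ as $3^L\times3^L$
matrices. Eq.~(\ref{aK}) gives $\W\K=\K\D$. If $C$ contains $n$ twos,
then $\K\ket{C}$ is $p^n\ket{C}$ plus configurations with smaller
$\sum_kM_k$. So $\K$ is triangular and invertible, and
\begin{equation}\label{similar}
\W=\K\,\D\,\K^{-1}.
\end{equation}
All dependence on $p$ is in the change of basis.

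The same relation holds on the span of $\R$, by the usual argument on
forbidden subconfigurations \cite{dhar90}. Call a nonempty set $F$ forbidden
if each $i\in F$ has slope smaller than its number of neighbours in $F$, where
$L$ counts as its own neighbour. A stable word is in $\R$ exactly when it has
no forbidden set. If $F$ is forbidden just after a toppling at $i$, then
$F\setminus\{i\}$ was forbidden before it. So neither additions nor topplings
can create the first forbidden set, and $\K$ and $\D$ preserve the span of
$\R$.

We now show that, apart from a simple eigenvalue $1$, the Jordan form of $\W$
consists of the following nilpotent blocks. On all stable configurations,
\begin{equation}\label{jall}
\begin{array}{l}
\text{one block of size } L(L+1),\\
2\cdot3^{L-k-1}\text{ blocks of size } k^2,\quad 1\le k\le L-1.
\end{array}
\end{equation}
On recurrent configurations, with Fibonacci numbers $F_1=F_2=1$,
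\begin{equation}\label{jrec}
\begin{array}{l}
\text{one block of size } L(L+1)/2,\\
F_{2(L-k)}\text{ blocks of size } k(k+1)/2,\quad 1\le k\le L-1.
\end{array}
\end{equation}

Each application of $\D$ to a word other than $2^L$ raises the mass. So the
graph of $\D$ is a tree with root $2^L$. Define the \emph{depth} of a non-root
word as the largest $r$ for which it has a preimage under $\D^r$. A
\emph{chain} is a sequence $\omega,\D\omega,\ldots,\D^{n-1}\omega$ whose depths
are $0,1,\ldots,n-1$. The rank of $\D^r$ is the number of words in its image.
So, if the non-root words are partitioned into chains of lengths
$n_1,n_2,\ldots$, then
\begin{equation}
{\rm rank}\,\D^r=1+\sum_s\max(n_s-r,0)\qquad(r\ge0).
\end{equation}
These ranks determine the Jordan form, and the block sizes are the $n_s$.

We build the partition by induction on $L$. The word $\epsilon_L=2^{L-1}1$ is
$L$ steps from the root, and the last word on its way there is the only
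non-root preimage of the root. Our partition will have a \emph{main chain}, of
length $\ell_L$, whose last $L$ words are
$\epsilon_L,\D\epsilon_L,\ldots,\D^{L-1}\epsilon_L$. For $L=1$ this is the
chain $0,1$.

Sort the words of length $L+1$ by their last letter $x$. By Eq.~(\ref{D}),
\begin{equation}
\D(\omega\,x)=(\D\omega)\,x\quad(\omega\ne2^L),\qquad
\D(2^L\,x)=\epsilon_L\,(x+1)\quad(x=0,1).
\end{equation}
So the new tree consists of three copies of the old one, with the root of copy
$x$ attached to $\epsilon_L$ in copy $x+1$. Form the new main chain from the
main chain of copy $0$, the root of copy $0$, the last $L$ words of the main
chain of copy $1$, the root of copy $1$ (which is $\epsilon_{L+1}$), and the
last $L$ words of the main chain of copy $2$.

At each attachment the incoming branch gives $\epsilon_L$ a depth of at least
$\ell_L+1$, which exceeds its old depth $\ell_L-L$. So the new sequence is a
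chain, and no depth outside it has changed. We get
$\ell_{L+1}=\ell_L+2(L+1)$, and hence $\ell_L=L(L+1)$. The old main chains of
copies $1$ and $2$ leave two remainders of length $\ell_L-L=L^2$. Every other
chain is repeated three times. This proves Eq.~(\ref{jall}).

For the recurrent words, put $\R'_L=\{\omega:\omega2\in\R_{L+1}\}$. Sorting by
the last letter gives
\begin{equation}
\R_{L+1}=\R_L1\,\cup\,\R'_L2,\qquad
\R'_{L+1}=\R_L0\,\cup\,\R'_L1\,\cup\,\R'_L2 .
\end{equation}
The copies are attached as before, and we use the same construction. The main
chains of $\R_1$ and $\R'_1$ have lengths $1$ and $2$. Suppose those of $\R_L$
and $\R'_L$ have lengths $T_L$ and $T_L+L$. Every attachment is to a copy of
$\R'_L$, where the depth of $\epsilon_L$ rises from $T_L$ to at least $T_L+1$.
The new main chains have lengths $T_L+L+1=T_{L+1}$ and $T_{L+1}+L+1$, as
required.

Remainders of length $T_L$ appear once in $\R_{L+1}$ and twice in
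$\R'_{L+1}$. At each later step their multiplicities change by
$(n,n')\to(n+n',n+2n')$. Starting from $(F_2,F_3)$, this generates
$(F_{2j},F_{2j+1})$, which proves Eq.~(\ref{jrec}).

For example, at $L=3$ the blocks are $12,4,4$ and six of size $1$. On the
$13$ recurrent configurations they are $6,3,1,1,1$. The largest blocks show
that neither exponent in Dhar's equation can be lowered.

\section{Approach to the Steady State}

Although the longest block has size $L(L+1)$, the pile is close to its steady
state well before that time. We now prove that, for all $L$, $p$ and $t\ge0$,
\begin{equation}\label{exact}
\boxed{\ \max_C\,d_C(t)=\Psi(M>t)\ }
\end{equation}
and that the empty pile attains the maximum.

For any $\eta$, let $S(\eta)$ be the set of stable configurations $\sigma$
with $M_k(\sigma)\le M_k(\eta)$ for all $k$. Topplings only lower the $M_k$,
so $\K\ket{\eta}$ vanishes outside $S(\eta)$. If $\sigma^*\in S(\eta)$, then
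$u^*\ge w_\eta$, and the least action principle gives $u_\eta=u^*$. Thus
$\K\ket{\eta}\ge\Psi$ at every configuration in $S(\eta)$, and
\begin{equation}\label{fresh}
\big\|\,\K\ket{\eta}-\Psi\,\big\|=\Psi\big(S(\eta)^c\big).
\end{equation}

If $C$ contains no $2$, then $\ket{C}=\K\ket{C}$, and
$\W^t\ket{C}=\K\ket{C+te_1}$. By Eq.~(\ref{rec}), every recurrent $\sigma$ has
heights at least those of $C$. So $M_k(\sigma)-M_k(C)$ is largest at $k=L$,
and Eq.~(\ref{fresh}) becomes
\begin{equation}\label{zeroone}
d_C(t)=\Psi\big(M>t+M(C)\big),\qquad C\in\{0,1\}^L .
\end{equation}

This can be checked against the weights for $L=2$ given in \cite{dhar}. There
$\W\ket{11}=p\ket{21}+pq\ket{02}+q^2\ket{11}$, and
\begin{equation}
\Psi=p^2\ket{22}+p(1-p^2)\ket{12}+q(1-p^2)\,\W\ket{11}.
\end{equation}
The distance between them is $p^2+p(1-p^2)$, which is $\Psi(M>4)$.

It remains to show that no initial configuration is worse than the empty one.
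This needs an argument, because thresholds known to be $2$ can hold up an
avalanche. Given $C$, let $J$ be its set of sites of slope $2$. Give the empty
pile a list of independent thresholds at each site. Give the pile $C$ the same
lists, each preceded by one extra entry $2$ if the site is in $J$. Add $t$
grains to both piles. Relax the first, and suppose that it ends in a
configuration $\sigma\in\R$. Since $\sigma_L\ge1$, all sites $k<L$ have
toppled.

Now repeat these topplings in the second pile, with one extra toppling at each
$k\in J$. Make it just before the first copied toppling at $k$, or at the end
if there is none. Let $I\subset J$ be the set of sites where the extra
toppling has already been made. The slope at $k$ in the second pile then
exceeds that in the first by
\begin{equation}
C_k+\nabla^2{\bf 1}_I(k)\ \ge\ C_k-2\cdot{\bf 1}_I(k),
\end{equation}
with the same boundary conventions as for $u$. The right side is non-negative,
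and equals $2$ on $J\setminus I$. At the time of an extra toppling the slope in
the first pile is at least $1$, so the extra toppling is forced. At the time of
a copied toppling the two thresholds agree, so it too is allowed.

In the end the second pile has slopes $\sigma+f$, where
$f=C+\nabla^2{\bf 1}_J\ge0$. Its remaining threshold lists are those of the
first pile. Completing its relaxation therefore applies the stochastic matrix
${\cal B}=\prod_ka_k^{f_k}$ to $\ket{\sigma}$.

Let $\Psi_t$ be the restriction of $\Psi$ to $\{M\le t\}$. It is supported in
$\R$, and we saw above that $\W^t\ket{0^L}\ge\Psi_t$ componentwise. Hence
$\W^t\ket{C}\ge{\cal B}\Psi_t$. As ${\cal B}$ commutes with $\W$ and the
steady state is unique, we also have $\Psi={\cal B}\Psi\ge{\cal B}\Psi_t$. Both
probability vectors thus dominate one non-negative vector of total weight
$\Psi(M\le t)$. So $d_C(t)\le\Psi(M>t)$, which proves Eq.~(\ref{exact}).

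Dhar's identity on stable configurations is the case $t=L(L+1)$, the largest
possible mass. One step earlier, the distance is $p^L$.

\section{Memory in the Steady State}

We measure the memory of the steady state by
\begin{equation}
\beta(\tau)=\sum_C\Psi(C)\,d_C(\tau).
\end{equation}
The connected correlation function of any two observables satisfies
$|C_{XY}(\tau)|\le2\max|X|\,\max|Y|\,\beta(\tau)$. Let $C$ and $C'$ be
independent samples from $\Psi$, and put $Z=\max_k|M_k(C)-M_k(C')|$. We claim
that, for all $L$, $p$ and $\tau\ge1$,
\begin{equation}\label{memory}
\boxed{\ \tfrac12\,\Pb(Z>\tau)\ \le\ \beta(\tau)\ \le\ 3\,\Pb(Z\ge\tau/2).\ }
\end{equation}
Thus the memory time and the static fluctuation $Z$ have the same scale,
whatever that scale is. This is a rice-pile counterpart of the relation
conjectured for activated random walk in \cite{jjm}.

We first show that, for every $C$, with $\eta=C+te_1$,
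\begin{equation}\label{sandwich}
0\ \le\ d_C(t)-\Psi\big(S(\eta)^c\big)\ \le\
\Pb_C(\text{site $L$ does not topple by time $t$}).
\end{equation}
A related criterion for activated random walk is given in \cite{hjjm}. The
left inequality holds because $\W^t\ket{C}$ is supported in $S(\eta)$.

For the right inequality, change $\theta$ to $\theta'$ by setting
$\theta'(k,w_\eta(k))=2$ for $k\in J$. The actual evolution of $C$ ends at the
least $\theta'$-stable function $u'\ge w_\eta$. Since $\theta'\ge\theta$, we
have $u'\le u_\eta$. The sites that have toppled always form an interval
starting at $1$. So if $L$ topples, then $u'>w_\eta$ at all sites, $u'$ is
also $\theta$-stable, and $u'=u_\eta$. With Eq.~(\ref{fresh}), this proves
Eq.~(\ref{sandwich}).

Now set $t=\tau$ and average over $C$. The term $\Psi(S(\eta)^c)$ averages to
the probability that $\max_k[M_k(C')-M_k(C)]>\tau$. By symmetry, this lies
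between $\frac12\Pb(Z>\tau)$ and $\Pb(Z>\tau)$.

If $L$ does not topple, the mass rises by exactly $\tau$. Let $\bar M$ be a
median of $M$. Then either the initial mass is at most $\bar M-\tau/2$, or the
final mass is at least $\bar M+\tau/2$. Both masses are stationary, so this has
probability at most
\begin{equation}
\Psi\big(|M-\bar M|\ge\tau/2\big)\le
2\,\Pb\big(|M(C)-M(C')|\ge\tau/2\big)\le2\,\Pb(Z\ge\tau/2).
\end{equation}
This proves Eq.~(\ref{memory}).

\section{Fluctuations and Cutoff}

We next bound the static quantities in Eqs.~(\ref{exact}) and (\ref{memory}).
The tools are the statistical tilt symmetry of interface models \cite{wiese},
martingale concentration, and subadditivity with a rate of convergence, as in
first-passage percolation \cite{alexander}. Superadditivity and a union bound
over boundary data are used for activated random walk in \cite{forien} and
\cite{jjm} respectively.

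Put $\xi=2-\theta\in\{0,1\}$, and call $\xi(k,\cdot)$ the $k$th column. A
\emph{path} through the columns $1,\ldots,\ell$ is an integer function $v$ on
$\{0,\ldots,\ell+1\}$ with
\begin{equation}
\nabla^2v(k)\le-\xi(k,v(k))\qquad(1\le k\le\ell).
\end{equation}
Its \emph{loss} is its first increment minus its last. Shifting each column by
a fixed integer does not change the law of $\xi$. In particular, adding an
integer affine function to all paths is a symmetry.

Consider a class of functions that is closed under
$v(k)\to v(k)-\max(k-j,0)$ for each $j=1,\ldots,\ell$. Let $Y$ be the largest
last increment of a path in this class, and assume that $Y$ is bounded. Then
\begin{equation}\label{azuma}
\Pb\big(\pm(Y-\E Y)\ge x\big)\le e^{-2x^2/\ell}\qquad(x\ge0).
\end{equation}
To see this, reveal the columns from left to right. Let $\xi$ and $\xi'$ agree
before column $j$ and be arbitrary in column $j$. Couple the later columns by
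$\xi'(k,n-(k-j))=\xi(k,n)$. If $v$ is a path for $\xi$, then
$v(k)-\max(k-j,0)$ is a path for $\xi'$, since its second difference at $j$ is
at most $-1$. Its last increment is smaller by one. So, given the earlier
columns, the conditional expectation of $Y$ varies with column $j$ in an
interval of length at most one. Eq.~(\ref{azuma}) is now the Azuma--Hoeffding
inequality.

First take $\ell=L$, and let $Y(r)$ belong to the class $v(0)=0$, $v(L)\le r$.
Concavity gives $Y(r)\le r/L$, and a path with $\nabla^2v=-1$ gives
$Y(r)\ge\lfloor r/L\rfloor-L$. A path with non-negative last increment becomes
a stable function when $v(L+1)$ is lowered to $v(L)$. Hence $Y(r)\ge0$ if and
only if $u^*(L)\le r$. By tilt symmetry, $\E Y(r+L)=\E Y(r)+1$.

Let $r_0$ be the least integer with $\E Y(r_0)\ge0$, and put
$m_L=L(L+1)-r_0$. Apply Eq.~(\ref{azuma}) at $r=r_0+xL$ and $r=r_0-1-xL$. Since
$M(\sigma^*)=L(L+1)-u^*(L)$, we get, for integers $x\ge0$,
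\begin{equation}\label{mass}
\Psi(M<m_L-xL)\le e^{-2x^2/L},\qquad\Psi(M>m_L+xL)\le e^{-2x^2/L}.
\end{equation}

To locate $m_L$, let $N_\ell\in[0,\ell]$ be the least loss of a path with
$v(0)=v(1)=0$. It satisfies Eq.~(\ref{azuma}), and any other fixed starting
values give the same law. Continuing an optimal path optimally through further
columns shows that $\E N_\ell$ is subadditive. So $\E N_\ell/\ell$ converges to
its infimum $\gamma$.

For an optimal path through $2\ell$ columns, the pair $(v(\ell),v(\ell+1))$
takes one of at most $(2\ell^2+1)(2\ell+1)\le9\ell^3$ values. Its loss in the
second half is thus at least the minimum of that many variables distributed as
$N_\ell$. The exponential moment bound behind Eq.~(\ref{azuma}) then gives
\begin{equation}
\E N_{2\ell}\ge2\,\E N_\ell-\sqrt{\tfrac12\,\ell\log(9\ell^3)} .
\end{equation}
Dividing by $2\ell$ and summing over $\ell,2\ell,4\ell,\ldots$, we find, with
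an absolute constant $c$,
\begin{equation}\label{rate}
0\le\E N_\ell-\gamma\ell\le c\sqrt{\ell\log2\ell}.
\end{equation}

Clearly $\gamma\le\E N_1=q$. Also, there are
$\binom{\ell+\lfloor\varepsilon\ell\rfloor}{\ell}$ concave integer functions
with $v(0)=v(1)=0$ and loss at most $\varepsilon\ell$. Each has at least
$(1-\varepsilon)\ell$ vanishing second differences, and so is a path with
probability at most $p^{(1-\varepsilon)\ell}$. For small $\varepsilon$ the
product tends to zero, so $\gamma>0$. Hence $\rho=2-\gamma$ satisfies
$1+p\le\rho<2$.

We now show that $\rho$ is the slope of the pile. Put
$H=\max_i|h_i-\rho(L+1-i)|$. Then, with an absolute constant $A$,
\begin{equation}\label{profile}
\Psi(H\ge z)\le(2L)^A\,e^{-z^2/8L}\qquad(z\ge0).
\end{equation}
The increments of $u^*$ are $y_i=u^*(i)-u^*(i-1)=2(L+1-i)-h_i$. By
Eq.~(\ref{rec}), $0\le y_i\le L$ and $0\le u^*\le L^2$. So $u^*$ is a path
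through each of the intervals $[1,i-1]$ and $[i,L]$, with at most $4L^3$
possible starting values. Apply Eqs.~(\ref{azuma}) and (\ref{rate}) to all
these intervals and starting values. Except with probability
$8L^4e^{-2x^2/L}$, we have for all $i$
\begin{equation}
y_i\ge\gamma(L+1-i)-x,\qquad y_1-y_i\ge\gamma(i-1)-x .
\end{equation}
Further, a path with $v(0)=0$, $v(1)=s$ and loss at most $s$ yields a stable
function, and so forces $y_1\le s$. Hence $\Pb(y_1>s)\le\Pb(N_L>s)$. Altogether,
\begin{equation}
\Psi\big(H>2x+c\sqrt{L\log2L}\,\big)\le9L^4e^{-2x^2/L}.
\end{equation}
Taking $x=z/4$ proves Eq.~(\ref{profile}) for $z>2c\sqrt{L\log2L}$. For smaller
$z$ its right side exceeds $1$ if $A$ is large enough.

Since $|M-\rho T_L|\le LH$, Eqs.~(\ref{exact}), (\ref{mass}) and
(\ref{profile}) give cutoff. For integers $x\ge0$ and times $t\ge0$,
\begin{equation}\label{cutoff}
\begin{array}{ll}
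\max_Cd_C(t)\le e^{-2x^2/L}&\text{if }t\ge m_L+xL,\\[2pt]
\max_Cd_C(t)\ge1-e^{-2x^2/L}&\text{if }t<m_L-xL,
\end{array}
\end{equation}
where $m_L=\rho L^2/2+O(L^{3/2}\sqrt{\log L})$. The window is $O(L^{3/2})$.

Similarly, $Z\le L[H(C)+H(C')]$. So Eq.~(\ref{memory}) gives
\begin{equation}\label{decay}
\beta(\tau)\le6\,(2L)^A\exp\big(-\tau^2/128L^3\big).
\end{equation}
All correlations are therefore negligible after a time
$O(L^{3/2}\sqrt{\log L})$. For fixed $p$, the exponent in Eq.~(\ref{decay})
has the correct order when $\tau$ is a small multiple of $L^2$. Indeed, taking
$C'=2^L$ in the lower bound shows that
$\beta(\tau)\ge p^L\,\Psi(M<L(L+1)-\tau)$, and the last factor tends to $1$.

We can also bound the relaxation of each individual configuration. Put
\begin{equation}
\mu_m(C)=\sum_{j\le m}jC_j=M_m-mh_{m+1},\qquad
t_C=\max_{0\le m\le L}\,[\rho T_m-\mu_m(C)].
\end{equation}
Then, for $s>0$ and $t\ge t_C+s$,
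\begin{equation}\label{single}
d_C(t)\le(2L)^{A+1}e^{-s^2/32L^3}.
\end{equation}

To prove this, we bound the two terms in Eq.~(\ref{sandwich}). Suppose that $m$
is the first site that does not topple. It has received a particle, so
$m\notin J$. The first $m$ sites evolve as a pile of length $m$, whose final
mass is $t+\mu_m(C)\ge\rho T_m+s$. The final function of this shorter pile uses
none of the altered thresholds $\theta'$. So it is $\theta$-stable, and lies
above the least stable function for length $m$. The steady-state sample of
length $m$ thus has mass at least $\rho T_m+s$. By Eq.~(\ref{profile}), this
has probability at most $(2L)^Ae^{-s^2/8L^3}$ for each $m$.

Next suppose that $\sigma^*\notin S(C+te_1)$. Choose $m$ to maximize
$M_m(\sigma^*)-M_m(C)$. The maximum exceeds $t$, and
$h_{m+1}(\sigma^*)\le h_{m+1}(C)$. Therefore
$\mu_m(\sigma^*)>t+\mu_m(C)\ge\rho T_m+s$, which forces $H>s/2L$. Adding the
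bounds gives Eq.~(\ref{single}).

For recurrent $C$, Eq.~(\ref{rec}) gives $t_C\le(\rho-1)T_L+L$.
Eq.~(\ref{zeroone}) with $C=1^L$ supplies a matching lower bound. So, for each
fixed $\varepsilon\in(0,1)$,
\begin{equation}\label{cutrec}
\min\Big\{t:\max_{C\in\R}d_C(t)\le\varepsilon\Big\}
=(\rho-1)\frac{L^2}{2}+O\big(L^{3/2}\sqrt{\log L}\,\big).
\end{equation}
This is smaller than Dhar's time $L(L+1)/2$ by the factor $\rho-1<1$.
Simulations at $p=1/2$ give a slope of about $1.73$ \cite{gdm}.

\section{Generalizations}

Consider the random-threshold sandpile of \cite{dhar} on a connected undirected
graph with $V$ vertices, one of which is a sink. The toppling matrix $\Delta$
is the reduced Laplacian. Site $i$ topples when its height is at least its
threshold. Thresholds at $i$ are drawn independently from a distribution on
$\{\Delta_{ii},\ldots,b_i\}$ that gives positive weight to $b_i$.

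Define $\K$ as before, and let $\D_i$ add a particle at $i$ and relax with the
fixed thresholds $b_j$. Again $a_i\K=\K\D_i$. Each toppling lowers the sum of
the entries of $\Delta^{-1}z$, where $z$ is the vector of heights. So $\K$ is
triangular, and its diagonal is positive. Thus
\begin{equation}
a_i=\K\,\D_i\,\K^{-1}\qquad\text{for all } i .
\end{equation}
Dhar showed that the nonzero eigenvalues are those of a deterministic sandpile.
We see that the whole operator algebra is that of the deterministic sandpile
with thresholds $b_i$.

This also determines the mixing time. Let each step add a particle at a
uniformly chosen vertex, doing nothing if it is the sink. The class of the
configuration modulo topplings performs a random walk on the sandpile group
$G$. Let $d^G(t)$ be the distance of this walk from the uniform distribution.
Put $b=\max_ib_i$ and $\kappa_x=\sum_y\Delta^{-1}_{xy}/\Delta^{-1}_{xx}$. Then,
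for every $C$ and $t\ge2bV$,
\begin{equation}\label{graph}
d^G(t)\le d_C(t)\le d^G(t)+\sum_xe^{-t\kappa_x/8V}.
\end{equation}

We use two standard facts about deterministic sandpiles on undirected graphs
\cite{dhar90}. Each class $g$ contains exactly one recurrent configuration
$r_g$, and a relaxation in which every site topples ends in a recurrent
configuration. The distribution $\Psi_g=\K\ket{r_g}$ is supported in the class
$g$, and the $a_i$ permute the $\Psi_g$. Their uniform average is therefore
stationary. Passing to classes gives the lower bound in Eq.~(\ref{graph}).

For the upper bound, let $X$ be the vector of added particles. Make first the
topplings forced by the thresholds $b_i$. If every site topples in this stage,
we reach $r_g$ with all thresholds fresh, and the final distribution is exactly
$\Psi_g$. It remains to bound the probability that some site $x$ does not
topple.

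The number of forced topplings at $x$ exceeds
$\sum_y\Delta^{-1}_{xy}(X_y-b)$. So $x$ topples if
$\sum_yX_y\Delta^{-1}_{xy}/\Delta^{-1}_{xx}\ge b\kappa_x$. The ratio
$\Delta^{-1}_{xy}/\Delta^{-1}_{xx}$ is the probability that a random walk from
$y$ reaches $x$ before the sink. The sum is therefore a sum of $t$ independent
variables in $[0,1]$, with mean $t\kappa_x/V\ge2b\kappa_x$. By Chernoff's
bound, it is below half its mean with probability at most
$e^{-t\kappa_x/8V}$. This proves Eq.~(\ref{graph}).

On a torus with the sink at the origin, the reflection $y\to x-y$ exchanges $x$
and the sink. So $\kappa_x=V/2$, and the error term is at most $Ve^{-t/16}$.
For the $m\times m$ torus, Hough, Jerison and Levine \cite[Theorem 2]{hjl}
proved that $d^G(t)$ tends to $1$ at $t=(1-\varepsilon)c_0m^2\log m$, and to
$0$ at $t=(1+\varepsilon)c_0m^2\log m$. Here $\varepsilon>0$ is fixed and
$c_0=0.3486\ldots$. By Eq.~(\ref{graph}), the same cutoff holds for every
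bounded distribution of thresholds, from every initial configuration. Random
thresholds thus do not change the leading mixing time in two dimensions.

In one dimension, Eqs.~(\ref{exact}) and (\ref{memory}) reduce the cutoff
window and the memory time to properties of the steady state alone. Our bound
$L^{3/2}$ on these scales is probably not optimal. The height fluctuations of
order $L^{1/4}$ seen in simulations \cite{pd,gdm} would give $L^{5/4}$ for
both. Proving this, and finding the limiting distribution of the mass, which by
Eq.~(\ref{exact}) is the shape of the cutoff, remain open.

\begin{thebibliography}{99}
\bibitem{btw} P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. {\bf 59},
381 (1987).
\bibitem{hjl} R. Hough, D. Jerison and L. Levine, \emph{Sandpiles on the square
lattice}, arXiv:1703.00827.
\bibitem{ll} L. Levine and F. Liang, \emph{Exact sampling and fast mixing of
activated random walk}, Electron. J. Probab. {\bf 29} (2024).
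\bibitem{bs} A. Bristiel and J. Salez, \emph{Separation cutoff for activated
random walks}, arXiv:2209.03274.
\bibitem{hjjm} C. Hoffman, T. Johnson, M. Junge and J. Meisel, \emph{Cutoff for
activated random walk}, arXiv:2501.17938.
\bibitem{jjm} T. Johnson, M. Junge and J. Meisel, \emph{Stationary activated
random walk: regularity, heavy tails, and remixing}, arXiv:2609.31843.
\bibitem{oslo} V. Frette, Phys. Rev. Lett. {\bf 70}, 2762 (1993);
K. Christensen, A. Corral, V. Frette, J. Feder and T. J{\o}ssang, Phys. Rev.
Lett. {\bf 77}, 107 (1996).
\bibitem{cc} A. Chua and K. Christensen, \emph{Exact enumeration of the
critical states in the Oslo model}, cond-mat/0203260.
\bibitem{dhar} D. Dhar, Physica A {\bf 340}, 535 (2004); cond-mat/0309490.
\bibitem{corral} A. Corral, \emph{Calculation of the transition matrix and of
the occupation probabilities for the states of the Oslo sandpile model},
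cond-mat/0310181.
\bibitem{pd} P. Pradhan and D. Dhar, \emph{Sampling rare fluctuations of height
in the Oslo ricepile model}, cond-mat/0608144.
\bibitem{gdm} P. Grassberger, D. Dhar and P. K. Mohanty, \emph{The Oslo model,
hyperuniformity, and the quenched Edwards-Wilkinson model}, arXiv:1606.02553.
\bibitem{sw} A. Shapira and K. J. Wiese, \emph{Anchored advected interfaces,
Oslo model, and roughness at depinning}, arXiv:2302.13749.
\bibitem{sd} T. Sadhu and D. Dhar, \emph{Steady state of stochastic sandpile
models}, arXiv:0809.2615.
\bibitem{pb} M. Paczuski and S. Boettcher, Phys. Rev. Lett. {\bf 77}, 111
(1996).
\bibitem{pruessner} G. Pruessner, Phys. Rev. E {\bf 67}, 030301(R) (2003).
\bibitem{flp} A. Fey, L. Levine and Y. Peres, J. Stat. Phys. {\bf 138}, 143
(2010).
\bibitem{dhar90} D. Dhar, Phys. Rev. Lett. {\bf 64}, 1613 (1990);
S. N. Majumdar and D. Dhar, Physica A {\bf 185}, 129 (1992).
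\bibitem{wiese} K. J. Wiese, \emph{Theory and experiments for disordered
elastic manifolds, depinning, avalanches, and sandpiles}, arXiv:2102.01215.
\bibitem{alexander} K. S. Alexander, Ann. Appl. Probab. {\bf 3}, 81 (1993).
\bibitem{forien} N. Forien, \emph{A new proof of superadditivity and of the
density conjecture for activated random walks on the line}, arXiv:2502.02579.
\end{thebibliography}
\end{document}
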